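\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propdef}[thm]{Proposition--Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\mult}{\mathbf m}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\begin{document}

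\title{Hodge--Gaussian maps and the Todd class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $L$ be a line bundle on a compact K\"ahler manifold $X$ of dimension $n$. Colombo, Pirola and Tortora defined a Hodge--Gaussian map $\rho$ on the relations among the sections of $L$, and proved that for $n=1$ it lifts the second Gaussian map $\mu_2$. We extend this theorem to every $n$: the map $\rho$ lifts the cup product of $\mu_2$ with an explicit characteristic class. In the case that governs the second fundamental form, this class is the part of degree $n-1$ of
$$\td(X)\,e^{c_1(K_X)+\ell}\,\frac{\tanh(\ell/2)}{\ell},\qquad \ell=c_1(L).$$
We treat all bidegrees, relations of all degrees, the higher Gaussian maps, pairs of vector bundles and harmonic bundles.
\end{abstract}

\section*{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, let $L$ be a line bundle on $X$, and let $I_d(L)$ be the kernel of $\Sym^dH^0(L)\to H^0(L^d)$. In \cite{cpt}, Colombo, Pirola and Tortora use harmonic theory to attach to each $P\in I_d(L)$ the \emph{Hodge--Gaussian maps}
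$$\rho_P:H^{p,q}(L^{-m})\to H^{p+1,q-1}(L^{d-m}).$$
They show that for $L=K_X$ these maps compute a second fundamental form of the deformations of $X$. All this holds in any dimension. Their comparison with an algebraic map, \cite[Theorem 3.1]{cpt}, requires $X$ to be a curve. It says that for $Q\in I_2(L)$ the image of $\rho(Q)\in\Sym^2H^0(K_X\otimes L)$ under multiplication is a constant times the second Gaussian (or Wahl) map $\mu_2(Q)$. This answered a question of Karpishpan \cite{k} and confirmed a statement of Green and Griffiths \cite{g}.

The theorem has since been refined in several ways. Colombo, Frediani and Ghigi \cite{cfg} showed that on a canonical curve $\rho$ is multiplication by a bidifferential with a double pole on the diagonal. The non--holomorphic variation of this bidifferential was computed in \cite{bcfp}, and a twisted version is studied in \cite{bcfg}. Frediani \cite{f} proved that on the kernel of $\mu_2$ the map $\rho$ computes the higher even Gaussian maps. All these results concern curves. As far as we know, no analogue of the lifting theorem was available for $n\ge2$.

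In this paper we remove the restriction on the dimension. The statement has to change, because for $n\ge2$ it can happen that $\rho=0$ and $\mu_2\ne0$ (Remark \ref{sharp}). The correct statement is a formula of Riemann--Roch type. For instance, let $L$ be ample, put $\ell=c_1(L)$, and take $(p,q)=(n-1,1)$. Then $Q\in I_2(L)$ gives a tensor $\rho(Q)\in H^{n-1}(\Omega^1\otimes L)\otimes H^0(K_X\otimes L)$, and its image under multiplication is
$$\mult(\rho(Q))=\pm\frac1{2\pi i}\left[\td(X)\,e^{c_1(K_X)+\ell}\,\frac{\tanh(\ell/2)}{\ell}\right]_{n-1}\cup\hat\mu_2(Q).$$
Here $\hat\mu_2(Q)\in H^0(\Omega^1\otimes\Omega^1\otimes L^2)$ is $\mu_2(Q)$ written as a bilinear form. For $n=1$ the bracket is $1/2$, and we recover the theorem of \cite{cpt}.

The general result is Theorem \ref{main}. It regards $\rho(Q)$ as a cohomology class on $X\times X$. If $Q$ vanishes to order $r$ on the diagonal, the theorem computes this class modulo the $r$-th power of the ideal of the diagonal, and gives the leading term in closed form in terms of $\mu_r(Q)$. No local formula can go one order further, even for curves.

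The idea of the proof is as follows. The operator that defines $\rho$ has a Schwartz kernel $\eta$, and $\rho(Q)$ is the class of the current $Q\eta$. On a curve this current is a holomorphic section, and one can evaluate it on the diagonal. For $n\ge2$ it is in general unbounded, and only its cohomology class can be restricted. We do this with a resolution of the diagonal in which $Q$ has an explicit primitive. Integration by parts then replaces $\eta$ by $\db\eta$, which is a derivative of the current of integration on the diagonal, and what remains is a residue.

The tools come from the proofs of the Riemann--Roch theorem by restriction to the diagonal, due to Toledo and Tong \cite{tt}, Markarian \cite{m} and Grivaux \cite{gr}. Koszul--Dolbeault resolutions with the homotopy used below appear in the work of Yu \cite{y}, our operator $e^N$ is a variant of Kapranov's exponential map \cite{ka}, and the view of the Todd class as the Jacobian of an exponential is found in \cite{m}.

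Section 1 constructs the resolution and the residue. Section 2 proves the main theorem. Section 3 specializes it to line bundles and to the second fundamental form, and deduces a trace formula and a sharp non--vanishing result for complete intersections. Section 4 treats harmonic bundles.

Throughout, $\pm$ denotes a sign that depends only on $n$, $p$ and the sign conventions. We do not determine it.

\section{The main construction}

Set $Y=X\times X$, with projections $p_1,p_2$. Let $\cI$ be the ideal of the diagonal $\Delta\simeq X$, and let $r\Delta$ be the subspace defined by $\cI^r$. Local coordinates $z_1,\dots,z_n$ on $X$ give coordinates $(z',z'')$ on $Y$, and $\cI$ is generated by the functions $t_a=z''_a-z'_a$.

Vector bundles are holomorphic and carry hermitian metrics; tensor products carry the induced ones. The curvature of the Chern connection of $G$ is $\Theta_G$. We write $\Theta=(\Theta_{ab})$ for the curvature matrix of $T_X$, so that $\Theta_{T_X}(\partial/\partial z_b)=\sum_a\Theta_{ab}\,\partial/\partial z_a$, and we let it act on column vectors. Since the metric is K\"ahler,
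\begin{equation}\label{bianchi}
\Theta\,dz=0,\qquad\text{that is,}\qquad\textstyle\sum_b\Theta_{ab}\wedge dz_b=0.
\end{equation}

\medskip\noindent\emph{A Koszul--Dolbeault algebra}\medskip

Let $\cB=\prod_{k\ge0}\cA^{\bullet,\bullet}(\Sym^k\Omega^1)$. Locally $\cB=\cA^{\bullet,\bullet}[[\xi_1,\dots,\xi_n]]$, where $\xi_a$ is the copy of $dz_a$ in the symmetric algebra. We grade $\cB$ by
$$\deg d\bar z_a=1,\qquad\deg dz_a=-1,\qquad\deg\xi_a=0.$$
The \emph{weight} of a monomial is the total number of its factors $dz_a$ and $\xi_a$. Let $w$ be the operator that multiplies a monomial by its weight, and let $\epsilon:\cB\to\cA^{0,\bullet}$ be the projection onto weight zero.

Consider the odd derivations $\iota$, contraction with $\sum\xi_a\,\partial/\partial z_a$, and $h_0=\sum dz_a\,\partial/\partial\xi_a$. Put $D=\db+\iota$. Then $D^2=0$ and $Dh_0+h_0D=w$. Hence
\begin{equation}\label{homotopy}
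h:=\int_0^1u^{w-1}h_0\,du\qquad\text{satisfies}\qquad Dh+hD=1-\epsilon.
\end{equation}
These operators are $\cO_X$--linear. So they act on $\cB(G)=\cB\otimes_{\cO_X}G$ for any vector bundle $G$, and $\cB(G)$ is a bounded resolution of $G$.

Let $\nabla$ be the $(1,0)$ part of the exterior covariant derivative on $\cB(G)$; on scalar forms it is $\partial$. Put
$$N=D\nabla+\nabla D.$$
This operator has degree $0$, commutes with $D$, raises the weight by one and obeys the Leibniz rule. Therefore $e^N$ is well defined, multiplicative, and commutes with $D$. Moreover $N$ is the sum of the curvature $[\db,\nabla]$, which is linear over forms, and of $[\iota,\nabla]$, which raises the degree in $\xi$ by one. We have $Nz_a=\xi_a$ and $[\db,\nabla]\xi=-\Theta\xi$. So, if $y_a:=e^Nz_a-z_a$ and $g$ is a section of $G$,
\begin{equation}\label{expansion}
y\equiv S\xi\mod(\xi)^2,\quad S:=\frac{1-e^{-\Theta}}{\Theta};\qquad e^Ng\equiv e^{\Theta_G}g\mod(\xi).
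\end{equation}

Fix $r\ge1$ and regard $J=\cO_Y/\cI^r$ as an $\cO_X$--algebra through $p_2$. Locally $J=\cO_X[\zeta]/(\zeta)^r$, where $\zeta_a$ is the class of $t_a$. Put $\cB_r=\cB(J)$. For a section $g$ of a bundle on $X$, write $jg=p_1^*g|_{r\Delta}$.

\begin{propdef}\label{phi}
Let $\cG=G_1\boxtimes G_2$, with $G_1,G_2$ vector bundles on $X$. The local formula
$$\Phi(f\cdot g_1\boxtimes g_2)=f(z-\zeta,z+y)\;jg_1\otimes e^Ng_2,\qquad f\in\cO_Y,$$
where $f$ is expanded in its Taylor series, defines a map $\Phi:\cG\to\cB(\cG|_{r\Delta})$ with the following properties.
\begin{enumerate}
\item $\Phi$ is multiplicative, $D\Phi=0$, and $\epsilon\Phi$ is the restriction to $r\Delta$. In particular $\Phi$ makes $\cB_r$ a resolution of $\cO_{r\Delta}$ by $\cO_Y$--modules.
\item $\Phi$ induces an isomorphism of complexes
$$\cG\otimes_{\cO_Y}\cB_r\simeq\cB(\cG|_{r\Delta})=\cB_r\otimes_J\cG|_{r\Delta}.$$
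\item Put $\tau_a=\Phi(t_a)=y_a+\zeta_a$. Then locally $\cB_r=\cA^{\bullet,\bullet}[[\tau]][\zeta]/(\zeta)^r$, and the ideals $(\tau)$ and $(\xi)$ have the same radical.
\end{enumerate}
\end{propdef}

\begin{proof}
Let $f$ be a local holomorphic function on $X$. At a given point, each weight component of $e^Nf$ and of $f(z+y)$ depends only on a finite jet of $f$. The two expressions are multiplicative and agree on the coordinates. So they agree on polynomials, and hence always. It follows that the local formula gives $jg_1\otimes e^Ng_2$ on every decomposable section $g_1\boxtimes g_2$. Sums of such sections realize all finite jets, so $\Phi$ is independent of coordinates and frames.

Property 1 holds because $e^N$ is multiplicative, commutes with $D$, and is the identity modulo positive weight. For the same reason $\Phi$ sends a frame of $\cG$ to a $\cB_r$--basis of cocycles, which gives 2. The matrix $S$ in (\ref{expansion}) is invertible, so $y$ is a system of formal coordinates over $\cA^{\bullet,\bullet}$ and $(y)=(\xi)$. Since the $\zeta_a$ are nilpotent, 3 follows.
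\end{proof}

By 3, the $t_a$ act on each term of $\cB_r$ as a regular sequence. So these terms have no higher Tor with locally free $\cO_\Delta$--modules, with successive extensions and increasing unions of such modules, or with the ideals $\cI^k$. For all these sheaves, which are the only ones we shall need, the tensor product with $\cB_r$ is the derived tensor product.

\medskip\noindent\emph{Residues}\medskip

Let $f=(f_1,\dots,f_n)$ be elements of a commutative ring $A$ and let $M$ be an $A$--module. Let $C(f;M)=M\otimes\bigotimes_a\bigl(A\to A[1/f_a]\bigr)$ be the extended \v Cech complex, with its augmentation $C(f;M)\to M$. Its $n$-th cohomology $H_f(M)$ consists of fractions $[x/f_1^{k_1}\cdots f_n^{k_n}]$. We use two standard facts.
\begin{itemize}
\item[(a)] If $(f)$ and $(f')$ have the same radical, the projections of $C(f,f';M)$ to $C(f;M)$ and to $C(f';M)$ are quasi--isomorphisms. This identifies $H_f(M)$ with $H_{f'}(M)$.
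\item[(b)] If moreover $f'=Zf$ for a square matrix $Z$, then $[x/f_1\cdots f_n]=[x\det Z/f'_1\cdots f'_n]$. This is the transformation law, cf.\ \cite[Chapter 5]{gh}.
\end{itemize}

Let $\cH=H_t(\cO_Y)$ be the algebraic local cohomology sheaf of the diagonal. It embeds in the sheaf of $\db$--closed $(0,n)$--currents by
$$\left[\frac{f}{t_1^{k_1}\cdots t_n^{k_n}}\right]\mapsto f\;\db\frac1{t_1^{k_1}}\wedge\dots\wedge\db\frac1{t_n^{k_n}},$$
independently of the coordinates \cite{ds}. Since currents resolve $\cO_Y$, this embedding defines a morphism $c:\cH\to\cO_Y[n]$ in the derived category. Locally $c$ is, up to sign, the augmentation
\begin{equation}\label{aug}
\cH\simeq C(t;\cO_Y)[n]\to\cO_Y[n].
\end{equation}
Indeed, in one variable the principal value is a homotopy between the two maps, and in $n$ variables both maps are tensor products of the one--variable ones.

By (a) and Proposition \ref{phi} we have $\cH\otimes\cB_r=H_\tau(\cB_r)=H_\xi(\cB_r)$. Locally an element of this complex is uniquely a finite sum of terms $[\omega_k/\xi_1^{k_1}\cdots\xi_n^{k_n}]$, where all $k_a\ge1$ and $\omega_k$ is a $J$--valued form. Define
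$$\Res:\cH\otimes\cB_r\to\cA^{0,\bullet}(J)[n]$$
by taking the coefficient of $dz_1\wedge\dots\wedge dz_n/\xi_1\cdots\xi_n$. By (b) it is independent of the coordinates. We define $\Res$ on $\cH\otimes\cB(\cG|_{r\Delta})$ in the same way.

\begin{lm}\label{res}
In the derived category of $J$--modules,
$$\epsilon\circ(c\otimes1)=\pm\Res:\quad\cH\otimes\cB(\cG|_{r\Delta})\to\cG|_{r\Delta}[n].$$
\end{lm}

\begin{proof}
Both morphisms are obtained from those for $\cG=\cO_Y$ by tensoring over $J$ with $\cG|_{r\Delta}$. So we may assume $\cG=\cO_Y$.

The identity $Dh_0+h_0D=w$ holds on $H_\xi(\cB_r)$. A term with $s$ factors $dz_a$ and denominator $\xi^k$ has weight $s-\sum k_a$, which vanishes only for $s=n$ and $k=(1,\dots,1)$. The summands of nonzero weight are acyclic, so $\Res$ is a quasi--isomorphism. Thus source and target have a single cohomology sheaf, in degree $-n$. It suffices to compare the two maps on this sheaf, which is a local question.

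By (\ref{aug}), $c\otimes1$ is locally, up to sign, the augmentation of $C(\tau;\cB_r)$. Since $D\tau_a=D\xi_a=0$, the projections in (a) commute with $D$. They also commute with the augmentations, so we may use $C(\xi;\cB_r)$ instead. This complex is the tensor product over $\cB_r$ of the complexes $\cB_r\to\cB_r[1/\xi_a]$. As $D(dz_a/\xi_a)=1$, the $a$-th factor contains a cocycle $(1,\pm dz_a/\xi_a)$ of total degree $0$. The product of these cocycles has augmentation $1$, and its top component is $\pm dz_1\wedge\dots\wedge dz_n/\xi_1\cdots\xi_n$. So the two $J$--linear maps agree, up to a universal sign, on a generator.
\end{proof}

\section{Hodge--Gaussian map and Gaussian maps}

Let $E$ and $F$ be vector bundles on $X$, and let $R_r(E,F)=H^0(Y,\cI^r\otimes E\boxtimes F)$. The $r$-th Gaussian map
$$\mu_r:R_r(E,F)\to H^0(X,\Sym^r\Omega^1\otimes E\otimes F)$$
is reduction modulo $\cI^{r+1}$. We view $\gamma=\mu_r(Q)$ as a homogeneous polynomial on $T_X$, so that $Q=\gamma(t)+O(t^{r+1})$. Its partial derivatives along the fibres are denoted by $\gamma_a$ and $\gamma_{ab}$.

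We recall the definition of $\rho$ from \cite[\S4]{cpt}. Let $Q=\sum e_i\boxtimes f_i\in R_2(E,F)$ and let $\theta\in A^{p,q}(E^*)$ be $\db$--closed. Write $\theta e_i$ as the sum of a harmonic form and of $\db k_i$. Then
$$\rho_Q[\theta]=\Bigl[\sum\partial k_i\otimes f_i\Bigr]\in H^{p+1,q-1}(F).$$
If $\mathbf G$ is the Green operator, we may take $\partial k_i=T(\theta e_i)$, where $T=\partial\db^*\mathbf G$.

Fix $0\le p<n$, and identify $A^{p,q}$ with $A^{0,q}(\Omega^p)$ by writing the holomorphic differentials first. Put
$$\cV=\bigl(K_X\otimes(\Omega^p)^*\bigr)\boxtimes\Omega^{p+1}\simeq\Omega^{n-p}\boxtimes\Omega^{p+1}.$$
A $\cV$--valued $(0,\bullet)$--current $\chi$ on $Y$ acts by $\theta\mapsto p_{2*}(\chi\wedge p_1^*\theta)$, where sections of $K_X$ count as $(n,0)$--forms. By Serre duality and the K\"unneth formula, the maps $\rho_Q$, for all $q$, are induced in this way by a unique class
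$$\rho^p(Q)\in H^{n-1}(Y,\cV\otimes E\boxtimes F)=\bigoplus_qH^{n-p,n-q}(E)\otimes H^{p+1,q-1}(F).$$
Restriction to $\Delta$ is the cup product of the two factors. We denote it by $\mult$:
$$\mult(\rho^p(Q))\in H^{n,n-1}\bigl(X,\Hom(\Omega^p,\Omega^{p+1})\otimes E\otimes F\bigr).$$
For $n=1$ this is the multiplication map of \cite[Theorem 3.1]{cpt}.

Let $\sigma_b:\Omega^p\to\Omega^{p+1}$ be the wedge product with $dz_b$. Using the coordinate frames, we also regard $\sigma_b$ as a local section of $(\Omega^p)^*\boxtimes\Omega^{p+1}$. Put $\vol=dz'_1\wedge\dots\wedge dz'_n$. The next lemma only rewrites the definition of $\rho$ in terms of kernels; for curves compare \cite{cfg}.

\begin{lm}\label{kernel}
The local expression
$$\psi=\sum_b\left[\frac{\vol\otimes\sigma_b}{t_b\cdot t_1\cdots t_n}\right]$$
defines a global section of $\cH\otimes\cV$, killed by $\cI^2$. There is a $\cV$--valued $(0,n-1)$--current $\eta$ such that $\db\eta=\pm(2\pi i)^{-n}\psi$ and $\rho^p(Q)=[Q\eta]$ for all $Q\in R_2(E,F)$.
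\end{lm}

\begin{proof}
By Cauchy's formula the identity of $A^{0,\bullet}$ has Schwartz kernel $\pm(2\pi i)^{-n}[\vol/t_1\cdots t_n]$. Differentiating in $z''$, we find that $\pm(2\pi i)^{-n}\psi$ is the kernel of $\partial=\sum\sigma_b\,\partial/\partial z_b$. In particular $\psi$ is global.

Let $\eta$ be the kernel of $T:A^{p,\bullet}\to A^{p+1,\bullet-1}$. Harmonic forms are $\partial$--closed, so $\db T-T\db=-\partial$. The Dolbeault operator of $\Omega^p$ is $(-1)^p\db$, so in terms of kernels this identity reads $\db\eta=\pm(2\pi i)^{-n}\psi$. Hence $Q\eta$ is closed. It is the kernel of $\theta\mapsto\sum T(\theta e_i)\otimes f_i$, so its class is $\rho^p(Q)$.
\end{proof}

\medskip\noindent\emph{The lifting theorem}\medskip

Put $\alpha_G=\frac{i}{2\pi}\Theta_G$ and $\alpha=\frac i{2\pi}\Theta$. These forms represent the normalized Atiyah classes, and $\td(X)=\det\bigl(\alpha/(1-e^{-\alpha})\bigr)$. Define the power series
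$$B_u(x)=\frac{1-e^{-ux}}{1-e^{-x}},$$
$$\varphi(x_1,x_2)=\int_0^1e^{ux_2}B_u(x_1+x_2)\,du
=\frac1{1-e^{-x_1-x_2}}\left(\frac{e^{x_2}-1}{x_2}-\frac{1-e^{-x_1}}{x_1}\right).$$
For $\gamma=\mu_2(Q)$ put
$$\hat\mu_2(Q)=\sum_{a,b}\gamma_{ab}\,dz_a\otimes\sigma_b\in H^{1,0}\bigl(X,\Hom(\Omega^p,\Omega^{p+1})\otimes E\otimes F\bigr).$$
In all that follows $\Omega^p$ and $\Omega^{p+1}$ are coefficient bundles and do not contribute to the type of a form. The symbol $[\ \cdot\ ]_k$ denotes the component of type $(k,k)$.

\begin{thm}\label{main}
Let $E$ and $F$ be vector bundles on a compact K\"ahler manifold $X$ of dimension $n$, and let $0\le p<n$.
\begin{enumerate}
\item For every $Q\in R_2(E,F)$,
$$\mult(\rho^p(Q))=\pm\frac1{2\pi i}\Bigl[\td(X)\,e^{\alpha_{\Omega^{p+1}}}\,\varphi(\alpha_E,\alpha_F)\Bigr]_{n-1}\cup\hat\mu_2(Q).$$
\item Let $Q\in R_r(E,F)$, $r\ge2$, and $\gamma=\mu_r(Q)$. Then $\rho^p(Q)|_{(r-1)\Delta}$ is represented by the component of type $(n,n-1)$ of
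$$\pm\frac1{2\pi i}\,\td(X)\,e^{\alpha_{\Omega^{p+1}}}\int_0^1e^{u\alpha_F}\sum_{a,b}\gamma_{ab}\bigl(\zeta-B_u(\alpha)\zeta\bigr)\,dz_a\otimes\bigl(B_u(\alpha)\sigma\bigr)_b\,du.$$
In particular it comes from a class with coefficients in the subsheaf $\cI^{r-2}/\cI^{r-1}=\Sym^{r-2}\Omega^1$, and it depends only on $\mu_r(Q)$.
\item For the same $Q$, the class $\rho^p(Q)|_{r\Delta}$ is represented by the form
$$\pm(2\pi i)^{-n}\Res\sum_b\left[\frac{\Phi(\vol\otimes\sigma_b)\cdot h\Phi(Q)}{\tau_b\cdot\tau_1\cdots\tau_n}\right].$$
\end{enumerate}
\end{thm}

We prove the three parts in reverse order. Part 3 is an integration by parts followed by Lemma \ref{res}. To get part 2 we keep the terms of lowest order in $(\xi,\zeta)$; the integral over $u$ comes from the homotopy $h$, and the Todd class is the Jacobian of the change of variables from $\tau$ to $\xi$. Part 1 then follows because $\mu_2(Q)$ is holomorphic.

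\begin{proof}
\emph{Step 1: proof of 3.} Put $\cM=\cB((E\boxtimes F)|_{r\Delta})$ and $\beta=h\Phi(Q)$. We have $D\Phi(Q)=0$ and $\epsilon\Phi(Q)=Q|_{r\Delta}=0$, so (\ref{homotopy}) gives
$$D\beta=\Phi(Q)\in\cI^2\cM.$$
Consider the exact sequence of complexes
$$0\to\cI^2\otimes\cM\to\cM\to(\cO_Y/\cI^2)\otimes\cM\to0.$$
The section $\beta$ defines a hypercohomology class $[\beta]$ of degree $-1$ of the last term, and its coboundary is $[\Phi(Q)]\in\mathbb H^0(\cI^2\otimes\cM)$.

Since $\cI^2\cdot\db\eta=0$, multiplication by $\eta$ is a morphism $\eta:\cI^2\to\cV[n-1]$ in the derived category. Its composite with the connecting morphism $\cO_Y/\cI^2\to\cI^2[1]$ is multiplication by $\pm\db\eta$. To see this, represent $\cO_Y/\cI^2$ by the complex $\cI^2\to\cO_Y$; multiplication by $\eta$ on $\cO_Y$ is then a homotopy between the two maps. By Lemma \ref{kernel} the composite is therefore $\pm(2\pi i)^{-n}$ times
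$$\cO_Y/\cI^2\xrightarrow{\ \psi\ }\cH\otimes\cV\xrightarrow{\ c\ }\cV[n].$$

Now tensor with $\cM$. The map $\Phi:E\boxtimes F\to\cM$ is $\cO_Y$--linear and $\epsilon\Phi$ is the restriction, so
$$[Q\eta]\big|_{r\Delta}=\epsilon\,(\eta\otimes1)[\Phi(Q)]=\pm(2\pi i)^{-n}\,\epsilon\,(c\otimes1)[\psi\otimes\beta].$$
Apply Proposition \ref{phi}(2) and Lemma \ref{res} with $\cG=\cV\otimes E\boxtimes F$. The element $\psi\otimes\beta$ becomes the sum of fractions in 3, and $\epsilon(c\otimes1)$ becomes $\pm\Res$.

\medskip
\emph{Step 2: the leading term of $\beta$.} Let $\fm=(\xi,\zeta)=(\tau,\zeta)$. By (\ref{expansion}),
$$\Phi(Q)\equiv e^{\Theta_F}\gamma(S\xi+\zeta)\mod\fm^{r+1}.$$
By (\ref{bianchi}) we have $h_0(S\xi)=S\,dz=dz$. Since $h_0\fm^{r+1}\subset\fm^r$,
$$h_0\Phi(Q)\equiv e^{\Theta_F}\sum_a\gamma_a(S\xi+\zeta)\,dz_a\mod\fm^r.$$
The operator $u^w$ multiplies each of $\xi$, $dz$, $\Theta$ and $\Theta_F$ by $u$. So it sends $S\xi$ to
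$$\frac{1-e^{-u\Theta}}{\Theta}\,\xi=B_uS\xi\equiv B_u(\tau-\zeta)\mod\fm^2,$$
where $B_u$ stands for $B_u(\Theta)$. Hence
\begin{equation}\label{beta}
\beta\equiv\int_0^1e^{u\Theta_F}\sum_a\gamma_a\bigl(B_u\tau+\zeta-B_u\zeta\bigr)\,dz_a\,du\mod\fm^r.
\end{equation}

\medskip
\emph{Step 3: proof of 2.} We pass from $\cB_r$ to $\cB_{r-1}$, that is, we set $(\zeta)^{r-1}=0$. Then $\fm^r\subset(\tau)^2$. The polynomials $\gamma_a$ have degree $r-1$, so in (\ref{beta}) the term free of $\tau$ vanishes. We get
\begin{equation}\label{beta2}
\beta\equiv\int_0^1e^{u\Theta_F}\sum_{a,b}\gamma_{ab}(\zeta-B_u\zeta)\,(B_u\tau)_b\,dz_a\,du\mod(\tau)^2.
\end{equation}
The fraction $[1/\tau_b\cdot\tau_1\cdots\tau_n]$ is killed by $(\tau)^2$ and by $\tau_a$ for $a\ne b$, and $\tau_b$ sends it to $[1/\tau_1\cdots\tau_n]$. So the sum of fractions in 3 equals $[x/\tau_1\cdots\tau_n]$, where $x$ is obtained from the right side of (\ref{beta2}) by replacing each $\tau_b$ with $\Phi(\vol\otimes\sigma_b)$.

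The numerator $x$ lies in the submodule generated by $(\zeta)^{r-2}$. On this submodule $\zeta$ acts as zero, so $\tau$ acts as $y$. Write $y=Z\xi$ with $Z\equiv S$ modulo $(\xi)$. The transformation law (b) gives
$$\left[\frac{x}{\tau_1\cdots\tau_n}\right]=\left[\frac{(\det S)^{-1}\,x|_{\xi=0}}{\xi_1\cdots\xi_n}\right].$$
By (\ref{expansion}), $\Phi(\vol\otimes\sigma_b)\equiv\vol\otimes e^{\Theta_{\Omega^{p+1}}}\sigma_b$ modulo $\fm$. Taking the coefficient of $dz_1\wedge\dots\wedge dz_n$ and multiplying by $\vol$ selects the component of holomorphic degree $n$. So the residue is, up to sign, the $(n,n-1)$ component of
$$\det\Bigl(\frac{\Theta}{1-e^{-\Theta}}\Bigr)\,e^{\Theta_{\Omega^{p+1}}}\int_0^1e^{u\Theta_F}\sum_{a,b}\gamma_{ab}(\zeta-B_u\zeta)\,dz_a\otimes(B_u\sigma)_b\,du.$$
This component is homogeneous of degree $n-1$ in the curvature forms. Normalizing them turns the factor $(2\pi i)^{-n}$ into $\pm(2\pi i)^{-1}$, and 2 follows.

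\medskip
\emph{Step 4: proof of 1.} Let $r=2$ and $G=\Omega^1\otimes E\otimes F$. Then $\hat\gamma=\sum\gamma_{ab}\,dz_a\otimes dz_b$ is a holomorphic $1$--form with values in $G$. The integral in 2 is the image of
$$\int_0^1e^{u\alpha_F}B_u(-\alpha_{\Omega^1})\,\hat\gamma\,du$$
under the holomorphic bundle map $dz_b\mapsto\sigma_b$. The remaining factors are $\db$--closed, so only the Dolbeault class of this form matters. Since $\db\hat\gamma=0$,
$$(\alpha_{\Omega^1}+\alpha_E+\alpha_F)\,\hat\gamma=\alpha_G\hat\gamma=\tfrac i{2\pi}\,\db\nabla\hat\gamma$$
is exact. The operators $\alpha_{\Omega^1}$, $\alpha_E$, $\alpha_F$ commute with each other and with $\db$. So we may replace $-\alpha_{\Omega^1}$ by $\alpha_E+\alpha_F$, and the integral becomes $\varphi(\alpha_E,\alpha_F)\hat\gamma$.
\end{proof}

\begin{remark}
For $n=1$ no curvature appears, and $B_u=u$. Since
$$r(r-1)\int_0^1u(1-u)^{r-2}\,du=1,$$
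part 2 says that $\rho(Q)$ vanishes to order $r-2$ on $\Delta$, with leading term $\pm\mu_r(Q)/2\pi i$. For $r=2$ this is \cite[Theorem 3.1]{cpt}. For $E=F=K_X$ and $Q$ symmetric it is the relation with the higher Gaussian maps found in \cite{f}.
\end{remark}

\begin{remark}\label{sharp}
(i) For $n\ge2$ the map $\mu_2$ itself does not, in general, factor through $\rho$. Let $L$ be a high power of an ample line bundle. By Serre vanishing $H^{n-1}(Y,\cV\otimes L\boxtimes L)=0$ for all $p$, so $\rho=0$ on $I_2(L)$. Also $H^1(Y,\cI^3\otimes L\boxtimes L)=0$. As $\mu_2$ vanishes on skew tensors, it maps $I_2(L)$ onto the nonzero space $H^0(\Sym^2\Omega^1\otimes L^2)$.

(ii) The form in part 3 is computed at each point from finite jets of $Q$ and of the metrics. There is no such formula on $(r+1)\Delta$. On the elliptic curve $\C/(\mathbb Z+\mathbb Z\omega)$ the current $\eta$ is the classical Schiffer kernel
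$$\pm\frac1{2\pi i}\Bigl(\wp(t)+G_2(\omega)-\frac{\pi}{\operatorname{Im}\omega}\Bigr)dz'\,dz'',$$
where $G_2$ is the Eisenstein series of weight two. If $E$ and $F$ have large degree, we can prescribe the same finite jets of $Q$ and of the metrics at the origin on different curves, with $\mu_r(Q)\ne0$ there. The coefficient of $t^r$ in $Q\eta$ still depends on $\omega$. This is the term studied in all genera in \cite{bcfp}.
\end{remark}

\section{Line bundles}

Let $\lambda_1,\dots,\lambda_s$ be a basis of $H^0(L)$, given in a local trivialization by functions $\phi=(\phi_1,\dots,\phi_s)$. We view $P\in I_d(L)$ as a form of degree $d$ with $P(\phi)=0$, and write $\tilde P$ for its polarization. Let $0<m<d$. The map $\rho_P:H^{p,q}(L^{-m})\to H^{p+1,q-1}(L^{d-m})$ of \cite[\S1]{cpt} is $\rho_Q$, where $Q$ is the section
$$Q=\tilde P\bigl(\phi(z')^m,\phi(z'')^{d-m}\bigr)$$
of $L^m\boxtimes L^{d-m}$.

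Put $x=\phi(z')$ and $x+v=\phi(z'')$. From $P(x)=P(x+v)=0$ we get $\tilde P(x^{d-1},v)=-\frac{d-1}2\tilde P(x^{d-2},v^2)+O(v^3)$. Hence
$$Q=-\tfrac12\,m(d-m)\,\tilde P(x^{d-2},v^2)+O(v^3).$$
So $Q\in R_2(L^m,L^{d-m})$, and $\gamma=\mu_2(Q)$ satisfies
$$\sum\gamma_{ab}\,dz_a\otimes dz_b=-\frac{m(d-m)}{d(d-1)}\Hess P,\qquad
\Hess P:=\sum_{i,j}\frac{\partial^2P}{\partial x_i\partial x_j}(\phi)\,d\phi_i\otimes d\phi_j.$$
Thus Theorem \ref{main} applies to all these maps, with $\alpha_E$ and $\alpha_F$ representing $m\ell$ and $(d-m)\ell$, where $\ell=c_1(L)$.

In general $\mult(\rho^p(Q))$ is a sum over $q$. If $L$ is ample, Akizuki--Nakano vanishing leaves only the term $q=n-p$. For $p=n-1$ we have $\Hom(\Omega^{n-1},\Omega^n)=\Omega^1$, and $\Omega^{p+1}=K_X$ is a line bundle, so only Chern classes occur. We write $K$ for $c_1(K_X)$.

\begin{cor}\label{line}
Let $L$ be ample and $0<m<d$, and put
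$$\vartheta=\frac1{2\pi i}\,\frac{m(d-m)}{d(d-1)}\Bigl[\td(X)\,e^{K}\,\varphi\bigl(m\ell,(d-m)\ell\bigr)\Bigr]_{n-1}\in H^{n-1,n-1}(X).$$
Then the following diagram commutes up to sign:
$$\begin{CD}
I_d(L)@>\rho>>H^{n-1}(\Omega^1\otimes L^m)\otimes H^0(K_X\otimes L^{d-m})\\
@V{\Hess}VV @VV{\mult}V\\
H^0(\Omega^1\otimes\Omega^1\otimes L^d)@>{\vartheta\,\cup}>>H^{n-1}(K_X\otimes\Omega^1\otimes L^d).
\end{CD}$$
\end{cor}

Since $\varphi(\ell,\ell)=e^\ell\tanh(\ell/2)/\ell$, the case $d=2$ is the formula of the introduction.

\medskip\noindent\emph{The second fundamental form}\medskip

Let $\pi:\mathcal X\to B$ be a smooth family with fibre $X$ at $b$. The kernel of $\Sym^2\pi_*K_{\mathcal X/B}\to\pi_*K^2_{\mathcal X/B}$ has a second fundamental form for the Hodge metric,
$$\mathrm{II}:I_2(K_X)\to T^*_{B,b}\otimes H^0(K_X^2).$$
By \cite[Theorem 2.1]{cpt}, $\mathrm{II}(Q)$ is a nonzero constant times the composite of $\rho_Q$ with the Kodaira--Spencer map $T_{B,b}\to H^1(T_X)=H^{n-1,1}(K_X^{-1})$. Corollary \ref{line} therefore answers the question of \cite{k} for canonically polarized manifolds of any dimension.

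\begin{cor}
Suppose that $K_X$ is ample and the Kodaira--Spencer map is bijective, so that $T^*_{B,b}=H^{n-1}(\Omega^1\otimes K_X)$. Then, up to a nonzero constant,
$$\mult(\mathrm{II}(Q))=\left[\td(X)\,e^{2K}\,\frac{\tanh(K/2)}{K}\right]_{n-1}\cup\hat\mu_2(Q).$$
For $n=1,2,3$ the bracket is $\frac12$, $\frac34K$ and $\frac12K^2+\frac1{24}c_2(X)$ respectively.
\end{cor}

\medskip\noindent\emph{A trace formula}\medskip

Let $L$ be very ample and let $\mathcal N$ be the normal bundle of $X\subset\mathbb P^{s-1}$. A section $\nu\in H^0(\mathcal N\otimes L^{-d})$ assigns a number $\nu(P)$ to each $P\in I_d(L)$. Its coboundary is a class in $H^1(T_X\otimes L^{-d})$, and contraction with this class is a map
$$\kappa_\nu:H^{n,0}(L^{d-m})\to H^{n-1,1}(L^{-m})$$
in the direction opposite to $\rho_P$. Let $\Pi$ be a polynomial with $\Pi(k)-\Pi(k-d)=\chi(K_X\otimes L^k)$. It is unique up to an additive constant.

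\begin{prop}\label{trace}
For $P\in I_d(L)$ and $0<m<d$,
$$\tr(\kappa_\nu\circ\rho_P)=\pm\,\nu(P)\left(\frac md\,\Pi(d-m)-\Pi(0)+\frac{d-m}d\,\Pi(-m)\right).$$
\end{prop}

\begin{proof}
By Serre duality the trace is $\pm\int_X\langle\kappa_\nu,\mult(\rho_P)\rangle$. In view of Corollary \ref{line} we need the class $\langle\kappa_\nu,\Hess P\rangle\in H^{1,1}(X)$. We claim that it is $\pm2\pi i\,(d-1)\,\nu(P)\,\ell$.

Let $\hat X\subset\C^s\setminus\{0\}$ be the cone over $X$. Represent $\nu$ by a smooth map $v:\hat X\to\C^s$ with $v(cx)=c^{1-d}v(x)$ for $c\in\C^*$. Then $\nu(P)=\sum v_i\,\partial_iP$, and $\db v$ is tangent to $\hat X$ and represents $\kappa_\nu$. The form
$$\omega=\sum_{i,j}(\partial_i\partial_jP)\,v_i\,dx_j$$
on $\hat X$ is $\C^*$--invariant, and its value on the Euler field is $(d-1)\nu(P)$. So $\omega-(d-1)\nu(P)\,\partial\log|x|^2$ descends to $X$. The form $\db\omega$ represents $\langle\kappa_\nu,\Hess P\rangle$ and $\db\partial\log|x|^2$ represents $\pm2\pi i\,\ell$. This proves the claim.

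It follows that the trace is
\begin{align*}
&\pm\nu(P)\,\frac{m(d-m)}d\int_X\td(X)\,e^K\,\ell\,\varphi\bigl(m\ell,(d-m)\ell\bigr)\\
&\qquad=\pm\nu(P)\int_X\td(X)\,e^K\,\frac{m(e^{(d-m)\ell}-1)+(d-m)(e^{-m\ell}-1)}{d\,(1-e^{-d\ell})}.
\end{align*}
By Riemann--Roch we may take $\Pi(k)=\int_X\td(X)\,e^K(e^{k\ell}-1)/(1-e^{-d\ell})$, and the formula follows.
\end{proof}

\begin{cor}\label{ci}
Let $X\subset\mathbb P^{s-1}$ be a smooth nondegenerate complete intersection of dimension $n\ge1$, and let $L=\cO_X(1)$. Let $P$, of degree $d$, belong to a minimal set of generators of the ideal of $X$, and let $0<m<d$. Then
$$\rho_P:H^{n-1,1}(L^{-m})\to H^{n,0}(L^{d-m})$$
is nonzero if and only if its target is nonzero, and in that case $\mult(\rho_P)\ne0$. In particular $\mult\circ\rho$ is injective on $I_2(L)$ whenever $H^0(K_X\otimes L)\ne0$.
\end{cor}

\begin{proof}
The generators split $\mathcal N$ into line bundles, so there is $\nu$ with $\nu(P)=1$. Write $K_X=L^a$. Let $A$ be the polynomial ring modulo the other generators. It is a complete intersection of Krull dimension $n+2$, and its Hilbert function is polynomial in degrees greater than $a-d$. So we may take $\Pi(k)=\dim A_{a+k}$ for $k>-d$.

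Let $A'$ be the quotient of $A$ by a regular sequence of two linear forms. For $-m<k<d-m$,
$$\Pi(k+1)-2\Pi(k)+\Pi(k-1)=\dim A'_{a+k+1}\ge0.$$
The expression in parentheses in Proposition \ref{trace} is a combination of these second differences with positive coefficients. If the target of $\rho_P$ is nonzero, then $a+d-m\ge0$. As $A'$ has Krull dimension $n\ge1$, the second difference at $k=d-m-1$ is then positive. So the trace is nonzero, and hence so are $\mult(\rho_P)$ and $\rho_P$.
\end{proof}

\begin{remark}
Here is a check on the constants. Let $X\subset\mathbb P^6$ be a smooth intersection of four quadrics $P_j$, so that $L=K_X$, and let $\nu_j$ be the dual basis. Proposition \ref{trace} gives $\tr(\kappa_{\nu_j}\rho_{P_j})=\pm\frac12(25-14+1)=\pm6$. On the other hand $2\rho$ is, up to sign, a section of the coboundary $H^0(\mathcal N)\to H^1(T_X)$; compare the end of \cite[\S2]{cpt}. So $\sum_j\kappa_{\nu_j}\rho_{P_j}=\pm\frac12\,\mathrm{id}$, and indeed $4\cdot6=\frac12\,h^1(T_X)$, since $h^1(T_X)=48$.
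\end{remark}

\section{Generalization to harmonic bundles}

Let $(H,\phi)$ be a harmonic bundle on $X$, with operators $D''=\db+\phi$ and $D'=\partial_H+\bar\phi$. We use the following facts from \cite{si}: the operators $D'$ and $D''$ anticommute, $D''$ has a Hodge decomposition with Green operator $\mathbf G$, and the harmonic forms are $D'$--closed.

Let $U$ be the complex of vector bundles $(\Omega^\bullet\otimes H,\phi)$. Replacing $T$ by $D'(D'')^*\mathbf G$ in the definition of $\rho$ gives, for $Q\in R_2(E,F)$, maps
$$\rho_Q:\mathbb H^k(U\otimes E^*)\to\mathbb H^k(U\otimes F).$$
For $Q\in I_2(L)$ they are those of \cite[\S4]{cpt}. Put $\cV=(K_X\otimes U^*)\boxtimes U$. As before, these maps are induced by a single class $\rho^H(Q)\in\mathbb H^n(Y,\cV\otimes E\boxtimes F)$.

We treat $U$ as a graded coefficient bundle, with the usual sign rule. Let $\sigma_b$ be the odd endomorphism $dz_b\wedge$ of $U$. Let $\nabla$ be the $(1,0)$ part of the Chern connection of $U$, and put
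$$\Theta_U=[\db+\phi,\nabla],\qquad\alpha_U=\tfrac i{2\pi}\Theta_U.$$
The form $\alpha_U$ is even and has holomorphic degree one.

\begin{thm}
Parts 1 and 2 of Theorem \ref{main} hold for $\rho^H(Q)$, with $\alpha_U$ in place of $\alpha_{\Omega^{p+1}}$, if on the right one takes the component of total holomorphic degree $n$.
\end{thm}

\begin{proof}
Three changes are needed in the preceding proof.

(i) In Section 1, let $G_1$ and $G_2$ be bounded complexes of vector bundles and add their differentials to $D$. The operator $N=[D,\nabla]$ still commutes with $D$, raises the weight by one and obeys the Leibniz rule. On $\cB(U)$ it equals $\Theta_U$ modulo $(\xi)$. Proposition \ref{phi} holds, with the identity $D\Phi=0$ replaced by the statement that $\Phi$ is a morphism of complexes. Lemma \ref{res} holds too, since it was obtained from the case $\cG=\cO_Y$ by tensoring over $J$.

(ii) Let $\eta$ be the kernel of $T=D'(D'')^*\mathbf G$. We have $D''T-TD''=-D'$, so the total differential of $\eta$ is, up to sign, the kernel of $D'$. Locally $D'$ differs from $\sum\sigma_b\,\partial/\partial z_b$ by an operator of order zero, whose kernel is killed by $\cI$. Hence $Q\eta$ is closed and represents $\rho^H(Q)$, and $\eta$ defines a morphism $\cI^2\to\cV[n]$. The expression $\psi$ is now only local, but $f\psi$ is intrinsic for $f\in\cI$. By the homotopy of Step 1, the composite of $\eta$ with $\cI/\cI^2\to\cI^2[1]$ is $\pm(2\pi i)^{-n}$ times the map $f\mapsto f\psi$ followed by $c$.

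(iii) Carry out Step 1 with $\cB_{r-1}$ in place of $\cB_r$. By (\ref{beta2}), $\beta$ then lies in $\cI\cM$. So we may use the sequence $0\to\cI^2\to\cI\to\cI/\cI^2\to0$, and (ii) gives the residue formula of part 3 on $(r-1)\Delta$. Steps 2, 3 and 4 use nothing more.
\end{proof}

If $\phi=0$, then $H$ is unitary and flat, and the formulas are those of Theorem \ref{main} tensored with the identity of $H$. For a line bundle of degree zero on a curve this is the last theorem of \cite{cpt}.

\begin{thebibliography}{BCFG}

\bibitem[BCFG]{bcfg} I. Biswas, E. Colombo, P. Frediani, A. Ghigi, \emph{A twisted bidifferential, second fundamental form of Prym map and projective structures,} arXiv:2610.28156.

\bibitem[BCFP]{bcfp} I. Biswas, E. Colombo, P. Frediani, G.P. Pirola, \emph{A Hodge theoretic projective structure on compact Riemann surfaces,} J. Math. Pures Appl. {\bf 149} (2021), 1--27.

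\bibitem[CFG]{cfg} E. Colombo, P. Frediani, A. Ghigi, \emph{On totally geodesic submanifolds in the Jacobian locus,} Internat. J. Math. {\bf 26} (2015), 1550005.

\bibitem[CPT]{cpt} E. Colombo, G.P. Pirola, A. Tortora, \emph{Hodge--Gaussian maps,} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 30} (2001), 125--146.

\bibitem[DS]{ds} A. Dickenstein, C. Sessa, \emph{Canonical representatives in moderate cohomology,} Invent. Math. {\bf 80} (1985), 417--434.

\bibitem[F]{f} P. Frediani, \emph{Second fundamental form and higher Gaussian maps,} arXiv:2208.14794.

\bibitem[G]{g} M. Green, \emph{Infinitesimal methods in Hodge theory,} in Algebraic cycles and Hodge theory, Lecture Notes in Math. {\bf 1594} (1994), 1--92.

\bibitem[GH]{gh} P. Griffiths, J. Harris, \emph{Principles of algebraic geometry,} Wiley, New York, 1978.

\bibitem[Gr]{gr} J. Grivaux, \emph{On a conjecture of Kashiwara relating Chern and Euler classes of $\mathcal O$--modules,} J. Differential Geom. {\bf 90} (2012), 267--275.

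\bibitem[K]{k} Y. Karpishpan, \emph{On higher--order differentials of the period map,} Duke Math. J. {\bf 72} (1993), 541--571.

\bibitem[Ka]{ka} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes,} Compositio Math. {\bf 115} (1999), 71--113.

\bibitem[M]{m} N. Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem,} J. London Math. Soc. {\bf 79} (2009), 129--143.

\bibitem[Si]{si} C. Simpson, \emph{Higgs bundles and local systems,} Publ. Math. I.H.E.S. {\bf 75} (1992), 5--95.

\bibitem[TT]{tt} D. Toledo, Y.L.L. Tong, \emph{A parametrix for $\bar\partial$ and Riemann--Roch in \v Cech theory,} Topology {\bf 15} (1976), 273--301.

\bibitem[Y]{y} S. Yu, \emph{Todd class via homotopy perturbation theory,} arXiv:1510.07936.

\end{thebibliography}
\end{document}
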